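\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lv}{\Lambda_v}
\newcommand{\vt}{\vartheta}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf All stealth configurations of a vector-tensor theory of gravity}

\bigskip\bigskip
{\large\bf Abstract}
\begin{quote}
Chagoya and Tasinato showed that a vector Galileon theory with couplings $G_2,G_4\propto\sqrt X$ has stealth solutions on static, spherically symmetric geometries sourced by arbitrary matter. We determine all the stealth configurations of this theory, assuming no symmetry and allowing any matter. The vector must be orthogonal to a foliation, each leaf of which carries the data of a static vacuum solution. The shift obeys a linear magnetostatic equation, which is solvable if and only if a flux vanishes, and the lapse is arbitrary. As consequences we obtain stealth hair on time-dependent space-times with spherical, planar or hyperbolic symmetry, including gravitational collapse, and on solutions with no Killing vectors. We also identify where the stealth property ends. Slow rotation requires a condition on the frame dragging that rotating matter generally violates. In vacuum, no stationary axisymmetric solution whose frame dragging varies along a regular axis can carry stealth hair with the same symmetries. This excludes Kerr--(A)dS for every non-zero mass and spin, and the exterior of rotating stars.
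\end{quote}
\end{center}

\section{Introduction}

A modified theory of gravity can share exact solutions with General Relativity (GR) while its additional fields are switched on. Such stealth configurations pass every test that probes only the background geometry, so it is important to know how many of them a theory has. Vector Galileons, or generalized Proca theories \cite{VG}, are a natural place to ask this question, since they evade the classic no-hair theorem for massive vectors \cite{Bek} and have a variety of hairy black holes \cite{BH}.

Chagoya and Tasinato \cite{CT} singled out a vector Galileon with square-root couplings. They proved that static, spherically symmetric solutions of GR with arbitrary matter remain solutions of it, with a vector profile labelled by two constants, and they argued that the same holds at first order in rotation. They later found an analogous property in a scalar-tensor system, and reported that it persists there for a time-dependent spherical Ansatz \cite{CT2}. In other vector-tensor theories, stealth Kerr black holes are known \cite{Kerr}, and Kubiz\v n\'ak, Mann and Mili\v cka have shown that Killing and conformal Killing vectors are stealth fields of suitably tuned actions, for any matter content \cite{KMM}. These constructions give sufficient conditions, and rely on a symmetry or a special form of the metric. For scalar fields with constant kinetic term, conditions on the couplings that allow GR solutions are known \cite{TM}.

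In this work we solve the stealth problem for the theory of \cite{CT}, with no Ansatz for the metric or the vector. In Section \ref{sec-sys} we show that one component of the energy-momentum tensor is a sum of squares, which forces the vector to be hypersurface orthogonal. In Section \ref{sec-gen} we derive necessary and sufficient conditions and construct their general solution. It includes space-times with no Killing vectors. In Section \ref{sec-sym} we extend the theorem of \cite{CT} to arbitrary time dependence, correct its slowly rotating version, and prove an exact no-hair theorem for rotating vacuum solutions. Section \ref{sec-disc} contains our conclusions.

Some of our tools are known. For a gradient vector, the reduction of the action to the spatial curvature and its link with Newton--Cartan geometry appear in \cite{CT2}. A twist-free condition also arises in Galilei gravity \cite{Gal} and in the large-$c$ expansion of GR \cite{VdB}. The static equations are the familiar adjoint of the linearised scalar curvature \cite{FM}. The absence of flat or conformally flat slicings of Kerr \cite{slices} does not imply our no-hair theorem, since the leaves allowed here need not be conformally flat.

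\section{System under consideration}\label{sec-sys}

\subsection{The action and its geometrical form}

With signature $(-+++)$ and $2X=-A^\mu A_\mu>0$, the action of \cite{CT} is
\be\label{S}
S=\int d^4x\left[\sqrt{-g}\,\big(M_{Pl}^2R+{\cal L}_{matter}\big)+\lambda_2L_{(2)}+\lambda_4L_{(4)}\right],
\ee
\be
L_{(2)}=m^3\sqrt{-g}\,\sqrt X,\qquad
L_{(4)}=m\sqrt{-g}\left[\sqrt X R+\frac{(\nabla_\mu A^\mu)^2-\nabla_\mu A_\nu\nabla^\nu A^\mu}{2\sqrt X}\right].
\ee
We take $\lambda_4\neq0$. The matter Lagrangian does not contain $A_\mu$ and is otherwise arbitrary; it may include a cosmological constant. All fields are smooth.

We call $(g,A)$ a {\it stealth configuration} if the vector part of the action is stationary under compactly supported variations of both $g_{\mu\nu}$ and $A_\mu$. A solution of GR with matter, supplemented by $A_\mu$, solves the equations of \eqref{S} exactly when this holds.

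Write $A_\mu=-a\,n_\mu$, with $a=\sqrt{2X}$ and $n^\mu n_\mu=-1$. Let $K=\nabla_\mu n^\mu$ and $\dot n^\mu=n^\nu\nabla_\nu n^\mu$. Then
\be
(\nabla_\mu A^\mu)^2-\nabla_\mu A_\nu\nabla^\nu A^\mu
=2a\,(Kn^\mu-\dot n^\mu)\,\partial_\mu a+a^2\big(K^2-\nabla_\mu n_\nu\nabla^\nu n^\mu\big).
\ee
We insert this in $L_{(4)}$, integrate by parts, and use the Ricci identity
\[
\nabla_\mu(Kn^\mu-\dot n^\mu)=K^2-\nabla_\mu n_\nu\nabla^\nu n^\mu-R_{\mu\nu}n^\mu n^\nu .
\]
The vector part of \eqref{S} becomes $m\lambda_4I/\sqrt2$, where
\be\label{I}
I=\int d^4x\sqrt{-g}\;a\,({\cal R}-2\Lv),\qquad
{\cal R}=2G_{\mu\nu}n^\mu n^\nu-K^2+\nabla_\mu n_\nu\nabla^\nu n^\mu,\qquad
\Lv=-\frac{m^2\lambda_2}{2\lambda_4}.
\ee
This holds for any time-like vector. If $n$ is hypersurface orthogonal, the Gauss equation identifies ${\cal R}$ with the scalar curvature of the hypersurfaces.

\subsection{A stealth vector has no twist}\label{sec-twist}

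Choose an orthonormal frame $(n,e_i)$ with dual coframe $(\vt^0,\vt^i)$, so that $A=a\vt^0$. Split $e_i^\mu e_j^\nu\nabla_\mu n_\nu=K_{ij}+w_{ij}$ into symmetric and antisymmetric parts; $w_{ij}$ is the twist. The Levi-Civita connection consists of a rotation part $\Gamma^{ij}$ and a boost part $k^i=(K_{ji}+w_{ji})\vt^j+\dot n_i\vt^0$. It is uniquely determined by
\be\label{cartan}
d\vt^0=-w_{ij}\,\vt^i\wedge\vt^j-\dot n_i\,\vt^0\wedge\vt^i,\qquad
{\cal D}\vt^i\equiv d\vt^i+\Gamma^{ij}\wedge\vt^j=(K_{ji}+w_{ji})\,\vt^0\wedge\vt^j .
\ee
Let $\Omega^{ij}=d\Gamma^{ij}+\Gamma^{ik}\wedge\Gamma^{kj}$. The spatial components of the curvature two-form are $\Omega^{ij}+k^i\wedge k^j$. Evaluating them on $(e_i,e_j)$ and summing gives $2G_{\mu\nu}n^\mu n^\nu$, so ${\cal R}=\Omega^{ij}(e_i,e_j)$. Therefore
\be
I=\int\epsilon_{ijk}\,A\wedge\vt^i\wedge\Big(\Omega^{jk}-\frac{\Lv}{3}\,\vt^j\wedge\vt^k\Big).
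\ee

Now vary the metric by $\delta\vt^0=\zeta\vt^0$, $\delta\vt^i=0$, at fixed $A_\mu$, with $\zeta$ an arbitrary function. The variation of \eqref{cartan} is solved by
\be
\delta w_{ij}=\zeta w_{ij},\qquad \delta K_{ij}=-\zeta K_{ij},\qquad \delta\Gamma^{ij}=-2\zeta w_{ij}\,\vt^0 ,
\ee
together with a $\delta\dot n_i$ that we do not need. Only $\Omega^{jk}$ changes in $I$, by ${\cal D}\delta\Gamma^{jk}$. Since $A\wedge{\cal D}\vt^i=0$, an integration by parts gives
\be\label{twist}
\delta I=-\int\epsilon_{ijk}\,dA\wedge\vt^i\wedge\delta\Gamma^{jk}
=4\int d^4x\sqrt{-g}\;\zeta\,a\,w_{ij}w_{ij}.
\ee
Hence every stealth configuration has $w_{ij}=0$. By the Frobenius theorem, there are local coordinates in which
\be\label{ADM}
A=\Phi\,dt,\qquad ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad a=\Phi/N ,
\ee
with $\Phi>0$. We denote by $D_i$ and ${}^3\!R_{ij}$ the connection and Ricci tensor of $h_{ij}$, and set
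\be
K_{ij}=\frac{\partial_th_{ij}-D_i\beta_j-D_j\beta_i}{2N},\qquad \pi_{ij}=K_{ij}-Kh_{ij}.
\ee

\section{The general stealth configuration}\label{sec-gen}

\subsection{Necessary and sufficient conditions}

\result{1}{A pair $(g,A)$ is a stealth configuration if and only if it is locally of the form \eqref{ADM}, with
\begin{gather}
D_iD_j\Phi=\Phi\,\big({}^3\!R_{ij}-\Lv h_{ij}\big),\qquad {}^3\!R=2\Lv,\label{static}\\
D^j\big(\pi_{ij}/a\big)=0.\label{mom}
\end{gather}}

Equations \eqref{static} say that, for each fixed $t$, the auxiliary static metric
\be\label{ghat}
d\hat s^2=-\Phi^2d\hat t^{\,2}+h_{ij}dx^idx^j
\ee
solves the vacuum Einstein equations with cosmological constant $\Lv$. The lapse cancels from $\pi_{ij}/a=N\pi_{ij}/\Phi$, so none of the conditions involves $N$.

\subsubsection*{The general proof}

By Section \ref{sec-twist} we may assume \eqref{ADM}. It remains to impose stationarity under all variations, including those that generate twist.

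Consider first the metric. The one-form $\Phi\,dt$ is hypersurface orthogonal for every metric, so at fixed $A_\mu$ we have exactly
\be
I=\int dt\,d^3x\,\sqrt h\;\Phi\,\big({}^3\!R-2\Lv\big).
\ee
The equations for $N$ and $\beta^i$ are empty. The equation for $h_{ij}$ is
\be\label{heq}
D_iD_j\Phi-h_{ij}D^2\Phi=\Phi\,\big({}^3\!R_{ij}-\tfrac12{}^3\!R\,h_{ij}+\Lv h_{ij}\big).
\ee

Consider next the vector, at fixed metric. Varying $a$ in \eqref{I} gives ${}^3\!R=2\Lv$. The trace of \eqref{heq} then reads $D^2\Phi=-\Lv\Phi$, and the two equations together are equivalent to \eqref{static}.

The remaining variations are $\delta n^\mu=\xi^\mu$, with $\xi^\mu n_\mu=0$. From \eqref{I},
\begin{align}
\delta I&=\int d^4x\sqrt{-g}\;a\left[4R_{\mu\nu}\xi^\mu n^\nu-2K\nabla_\mu\xi^\mu+2\nabla_\mu n^\nu\nabla_\nu\xi^\mu\right]\nonumber\\
&=2\int d^4x\sqrt{-g}\;\xi^\mu\left[aR_{\mu\nu}n^\nu+K\partial_\mu a-\nabla_\mu n^\nu\,\partial_\nu a\right],
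\end{align}
where we used $\nabla_\nu\nabla_\mu n^\nu-\nabla_\mu K=R_{\mu\nu}n^\nu$. By the Codazzi equation, the spatial projection of $R_{\mu\nu}n^\nu$ is $D^j\pi_{ij}$. The projection of the last bracket is therefore $aD^j\pi_{ij}-\pi_{ij}D^ja$, and its vanishing is \eqref{mom}. This exhausts the variations and completes the proof.

\subsection{Solving the conditions}

Equations \eqref{static} contain no time derivatives, so their general solution is a one-parameter family of static vacuum solutions. Given such a family, define
\be
p_{ij}=\partial_th_{ij}-h_{ij}h^{kl}\partial_th_{kl},\qquad
{\cal J}_i=\Phi\,D^jp_{ij}-p_{ij}D^j\Phi ,
\ee
and write $\beta_i=\Phi^2v_i$ and $f_{ij}=D_iv_j-D_jv_i$.

\result{2}{Let $(h_{ij},\Phi)$ be any smooth family of solutions of \eqref{static}, with $\Phi>0$, on a compact connected region ${\cal V}\subset\mathbb R^3$ with smooth boundary. Then ${\cal J}$ is divergence free, and \eqref{mom} is equivalent to
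\be\label{mag}
D^j\big(\Phi^3f_{ji}\big)={\cal J}_i .
\ee
This equation has a solution if and only if the flux of ${\cal J}$ through each component of $\partial{\cal V}$ vanishes. Any solution, with any lapse $N>0$, defines a stealth configuration, and locally all stealth configurations arise in this way.}

On a ball the flux condition is automatic. Thus {\it every} family of static vacuum solutions generates stealth configurations locally.

\subsubsection*{The general proof}

Substituting $\beta_i=\Phi^2v_i$ and commuting derivatives, one finds
\begin{multline}
D^j\left[\Phi^{-1}\big(D_i\beta_j+D_j\beta_i-2h_{ij}D_k\beta^k\big)\right]\\
=3f_{ji}D^j\Phi+\Phi\,D^jf_{ji}+2\big(\Phi\,{}^3\!R_{ij}-D_iD_j\Phi+h_{ij}D^2\Phi\big)v^j .
\end{multline}
The last term vanishes by \eqref{static}. Hence $2\Phi^2D^j(\pi_{ij}/a)={\cal J}_i-D^j(\Phi^3f_{ji})$, which proves the equivalence.

Equations \eqref{static} also give $p^{ij}D_iD_j\Phi=\Phi\,{}^3\!R^{ij}\partial_th_{ij}$. Using the standard variation of the scalar curvature,
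\be
D^i{\cal J}_i=\Phi\left(D^iD^jp_{ij}-{}^3\!R^{ij}\partial_th_{ij}\right)=\Phi\,\partial_t\,{}^3\!R=0 .
\ee

Equation \eqref{mag} reads ${\rm curl}\,(\Phi^3\,{\rm curl}\,v)=-{\cal J}$, so the flux condition is necessary by Stokes' theorem. For sufficiency, recall that the boundary components generate the second homology of ${\cal V}$. By de Rham's theorem, a divergence-free field with no flux through them is a curl. We can thus write ${\cal J}=-{\rm curl}\,{\cal H}$. Let $\varrho$ solve the Neumann problem
\be
D^i\left[\Phi^{-3}({\cal H}_i+D_i\varrho)\right]=0\ \ \text{in }{\cal V},\qquad
{\cal H}+D\varrho\ \ \text{tangent to }\partial{\cal V},
\ee
whose compatibility condition is just the divergence theorem. The field $\Phi^{-3}({\cal H}+D\varrho)$ is divergence free and has no boundary flux, so it equals ${\rm curl}\,v$ for some $v$. This $v$ solves \eqref{mag}. Each step is linear and can be carried out smoothly in $t$. The last statement follows from Result 1.

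\subsubsection*{Concrete examples without spherical symmetry}

{\it Static vacua.} Every static vacuum solution of GR with cosmological constant $\Lv$ is stealth, with $\Phi\propto N$ and $\pi_{ij}=0$. For $\lambda_2=0$ this includes the whole Weyl class and the static regions of the C-metric.

{\it Cosmologies with no Killing vectors.} Let $\lambda_2=0$, and consider any solution of GR with flat slices, unit lapse, and no momentum density on the slices. Then $A=Q\,dt$, with $Q$ constant, is stealth: \eqref{static} is trivially satisfied, and \eqref{mom} is the momentum constraint of GR. The marginally bound quasi-spherical Szekeres dust solutions are of this type \cite{HK}, and generically they have no Killing vectors \cite{BST}. Stealth hair in this theory therefore does not require an isometry.

\section{Spherically symmetric and rotating solutions}\label{sec-sym}

\subsection{Arbitrary time dependence}\label{sec-sph}

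Let $d\Omega_\kappa^2$ be a two-metric of constant curvature $\kappa=1,0,-1$. Where the area radius $r$ has non-zero gradient, a metric with the corresponding symmetry can locally be written as
\be\label{EF}
ds^2=-e^{2\chi}E\,dV^2+2e^{\chi}dV\,dr+r^2d\Omega_\kappa^2 ,
\ee
with arbitrary functions $E(V,r)$ and $\chi(V,r)$. For a constant $\mu$, define
\be
U(r)=\kappa-\frac{2\mu}{r}-\frac{\Lv r^2}{3}.
\ee

\result{3}{Wherever $U>\max(E,0)$, the metric \eqref{EF} carries the stealth field
\be\label{Asph}
A=Q(\tau)\sqrt{U}\,d\tau .
\ee
Here $Q$ is any nowhere vanishing function, and $\tau$ labels the solutions of
\be\label{leaves}
\frac{dV}{dr}=\frac{e^{-\chi}}{U+\sqrt{U(U-E)}} .
\ee
Conversely, every stealth field that shares the symmetry of the metric, and whose leaves have $D_ir\neq0$, is locally of this form, with $U\geq E$ and either sign of the square root in \eqref{leaves}.}

Near any point the inequality holds for sufficiently negative $\mu$, so there is no local restriction on the geometry or the matter. For a static spherical metric and constant $Q$ we recover the two-parameter family of \cite{CT}. For $U=1$ the leaves are the known flat slices of spherical space-times \cite{flat}.

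\subsubsection*{The general proof}

A symmetric one-form lives on the $(V,r)$ plane and has no twist. Its leaves $\tau={\rm const}$ have metric $h=dr^2/U+r^2d\Omega^2_\kappa$, for some positive function $U(\tau,r)$. The scalar equation in \eqref{static} is $\partial_r(rU)=\kappa-\Lv r^2$. It gives the stated $U$, so far with $\mu=\mu(\tau)$. The angular components give $\partial_r\Phi/\Phi=\partial_rU/(2U)$, so $\Phi=Q(\tau)\sqrt U$. The metric \eqref{ghat} is then the Kottler metric, and the remaining equation in \eqref{static} holds.

In coordinates $(\tau,r)$ the shift is radial, so $f_{ij}=0$. The orthonormal components of $p_{ij}$ are ${\rm diag}(0,1,1)\,\partial_\tau U/U$, and the only component of ${\cal J}$ is
\be
{\cal J}_{\hat r}=\frac{4Q}{r^2}\,\frac{d\mu}{d\tau}.
\ee
Thus \eqref{mag} holds if and only if $\mu$ is constant. The flux condition of Result 2 is the general form of this conservation law.

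Finally, a curve $V(r)$ has induced metric $dr^2/U$ precisely when
\[
-e^{2\chi}E\,(dV/dr)^2+2e^\chi\,dV/dr=1/U .
\]
Real solutions require $U\ge E$, and the two roots are \eqref{leaves} with either sign. This completes the proof.

\subsubsection*{A concrete example: gravitational collapse}

Suppose that \eqref{EF} is defined for all $V$ and all $r>0$, that $U>\max(E,0)$ throughout, and that $e^{-\chi}$ is bounded on each compact range of $r$. The right-hand side of \eqref{leaves} lies between $0$ and $e^{-\chi}/U$, so its solutions exist for all $r>0$. We can then define $\tau$ globally, as the value of $V$ at a reference radius. The field \eqref{Asph} is smooth on all of $r>0$, including apparent and event horizons.

For $\kappa=1$, write $E=1-2{\cal M}(V,r)/r$, with ${\cal M}$ the Misner--Sharp mass. If $\Lv\leq0$, the choice $\mu=0$ is allowed whenever ${\cal M}>0$. For instance, an accreting Vaidya black hole has $\chi=0$ and ${\cal M}={\cal M}(V)>0$. For $\lambda_2=0$ it carries the hair $A=Q(\tau)\,d\tau$, with leaves
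\be
\frac{dV}{dr}=\frac{1}{1+\sqrt{2{\cal M}(V)/r}} .
\ee

\subsection{Rotation in the presence of matter}\label{sec-slow}

Let $\kappa=1$, and consider
\be\label{LT}
ds^2=-N^2dt^2+\frac{(dr+b\,dt)^2}{U}+r^2\left[d\theta^2+\sin^2\theta\,(d\phi-\omega\,dt)^2\right],\qquad A=Q(t)\sqrt U\,dt ,
\ee
where $b$ and $\omega$ depend on $(t,r)$ and $N$ is arbitrary. Equations \eqref{static} hold. Equation \eqref{mom} is linear in the shift, and the radial part of the shift solves it by Section \ref{sec-sph}. The rotation contributes only $N\pi_{r\phi}=\frac12r^2\sin^2\theta\,\partial_r\omega$. Hence \eqref{LT} is stealth if and only if
\be\label{drag}
\partial_r\big(r^4\partial_r\omega\big)=0,\qquad\text{that is}\qquad \omega=\omega_0(t)+\frac{2J(t)}{r^3}.
\ee
This statement is exact in $J$. It gives stealth configurations at finite rotation, supported by whatever matter the Einstein tensor of \eqref{LT} requires.

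To first order in rotation, \eqref{LT} contains the Ansatz of \cite{CT}, where it was argued that the frame dragging may be sourced by arbitrary matter. That conclusion needs a correction. Condition \eqref{drag} is the equation of motion for $A_\phi$, which is lost if one sets $A_\phi=0$ in the action. It holds for slowly rotating Kerr. It fails for slowly rotating Kerr--Newman, where $\omega$ contains an $r^{-4}$ term, and for a star with a regular centre and non-zero angular momentum.

\subsection{No rotating stealth configurations in vacuum}\label{sec-nogo}

We now show that the first-order vacuum solution does not extend to finite spin. Near a regular rotation axis, a stationary axisymmetric solution of $R_{\mu\nu}=\Lambda g_{\mu\nu}$ is circular \cite{Carter}. Where $\partial_t$ is time-like on the axis, we can write
\be\label{circ}
ds^2=-\alpha^2dt^2+Y^2(d\phi-\omega\,dt)^2+q .
\ee
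Here $q$ is a metric on the two-dimensional orbit space, $\alpha>0$, and $Y=0$, $|dY|=1$ on the axis.

\result{4}{Let \eqref{circ} solve $R_{\mu\nu}=\Lambda g_{\mu\nu}$ around a segment of regular axis along which $\omega$ is not constant. Then, for any $\Lambda$, $\lambda_2$ and $\lambda_4\neq0$, no neighbourhood of the segment carries a stealth field whose direction is invariant under $\partial_t$ and $\partial_\phi$.}

\subsubsection*{The general proof}

We assume that such a field exists, and work near a point of the axis where $d\omega\ne0$.

\smallskip
{\it Step 1: the foliation.} Near the axis $\partial_t$ is time-like, so $n_t\neq0$. Contracting $n\wedge dn=0$ with $\partial_t$ shows that the invariant one-form $n/n_t$ is closed. Its $\phi$ component is then constant, and vanishes on the axis. Therefore $A=\Phi\,d\tau$, where $\tau=t+\psi$ and $\psi$ is a function on the orbit space.

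At fixed foliation, \eqref{static} and $aD^j\pi_{ij}=\pi_{ij}D^ja$ are linear in $\Phi$. They have invariant coefficients and no $\tau$ derivatives of $\Phi$. By freezing $\Phi$ on one leaf and averaging it over $\phi$, we may assume that $\Phi$ is invariant too.

The leaves have metric $h=Y^2(d\phi+\omega\,d\psi)^2+\gamma$, with $\gamma=q-\alpha^2d\psi^2$. The Einstein equations for \eqref{ghat} with one index along $\phi$ and one along the orbit space state that $\Phi Y^3\star_\gamma(d\omega\wedge d\psi)$ is constant. It vanishes on the axis, so $\psi$ is a function of $\omega$.

We take $z=\omega$ as a coordinate. The second coordinate $y$ is constant along the gradient lines of $z$, and equals the distance from the axis on one level curve. Then $q=B^2dz^2+W^2dy^2$. The functions $\alpha$, $B$, $W$ and $Y/y$ are smooth and even in $y$, and $Y/(yW)\to1$ on the axis. With $\psi'=d\psi/dz$ and $d\varphi=d\phi+z\,d\psi$, the metric becomes
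\be
ds^2=-N^2d\tau^2+C^2(dz+b\,d\tau)^2+W^2dy^2+Y^2(d\varphi-z\,d\tau)^2,
\ee
where
\be\label{defs}
C^2=B^2-\alpha^2\psi'^2,\qquad b=\alpha^2\psi'/C^2,\qquad N^2=\alpha^2(1+b\psi').
\ee
The off-diagonal components of the extrinsic curvature are
\be\label{Koff}
K_{z\varphi}=\frac{Y^2}{2N},\qquad K_{zy}=-\frac{C^2\partial_yb}{2N},\qquad K_{y\varphi}=0 .
\ee

Suppose that $\psi'$ vanishes identically. Then $b=0$, and the Hamiltonian constraint of GR, together with ${}^3\!R=2\Lv$, gives $Y^2/(2NC)^2=\Lv-\Lambda$. This is impossible, because $Y$ vanishes on the axis and not off it. We can thus restrict to an interval of $z$ on which $\psi'\neq0$.

\smallskip
{\it Step 2: the norm of the vector is constant.} In vacuum $D^j\pi_{ij}=0$, so \eqref{mom} reduces to $\pi_{ij}D^ja=0$. By \eqref{Koff}, its $\varphi$ and $z$ components give
\be\label{az}
\partial_za=0,\qquad \partial_yb\;\partial_ya=0 .
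\ee
Since $\partial_\tau h_{ij}=0$, equation \eqref{mag} has no source. Its $z$ and $y$ components state that $Y\Phi^3\partial_yv_z/(CW)$ is constant, and this constant vanishes on the axis. Hence
\be
v_z=\frac{C^2b}{\Phi^2}=\frac{\psi'}{a^2(1+b\psi')}
\ee
does not depend on $y$. If $\partial_ya\neq0$ on some interval, \eqref{az} makes $b$ independent of $y$ there, and then $v_z$ would depend on $y$. So $a$ is constant, and it follows that $b=b(z)$.

\smallskip
{\it Step 3: two Einstein metrics.} By \eqref{defs}, $N^2/C^2=b(1+b\psi')/\psi'$ depends only on $z$. Define $dx=(C/N)\,dz$ and $u(x)=Cb/N\neq0$. Then $\alpha^2=N^2(1-u^2)$ and $B^2dz^2=N^2dx^2/(1-u^2)$. After a constant rescaling of $\hat t$, both the physical metric and the static metric \eqref{ghat} take the form
\be
N^2\Big(-F\,dt^2+\frac{dx^2}{F}\Big)+W^2dy^2+Y^2(d\phi-\omega\,dt)^2 ,
\ee
with the {\it same} $N$, $W$, $Y$. The physical metric has $F=1-u^2(x)$, $\omega=\omega(x)$ and cosmological constant $\Lambda$. The static one has $F=1$, $\omega=0$ and cosmological constant $\Lv$.

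Denoting $x$ derivatives by subscripts, the orthonormal Ricci components we need are
\begin{gather}
R_{\hat t\hat\phi}\propto\Big(\frac{WY^3\omega_x}{N^2}\Big)_x,\label{Rtp}\\
R_{\hat y\hat y}=-\frac{(FYW_x)_x}{N^2WY}+\dots,\qquad
R_{\hat\phi\hat\phi}=-\frac{(FWY_x)_x}{N^2WY}-\frac{Y^2\omega_x^2}{2N^4}+\dots\label{Rdiag}
\end{gather}
The omitted terms contain only $N$, $W$, $Y$ and their $y$ derivatives, so they are equal for the two metrics. Equation \eqref{Rtp} gives
\be\label{j}
\frac{WY^3\omega_x}{2N^2}=j(y).
\ee
Subtracting the equations \eqref{Rdiag} for the two metrics, with $\Delta=\Lambda-\Lv$, we obtain
\be\label{diff}
(u^2YW_x)_x=\Delta\,N^2WY,\qquad (u^2WY_x)_x=j\,\omega_x+\Delta\,N^2WY .
\ee
We also use the equation $R_{\hat t\hat t}+R_{\hat x\hat x}=0$ of the static metric,
\be\label{ray}
\frac{W_{xx}}{W}+\frac{Y_{xx}}{Y}=2\,\frac{N_x}{N}\Big(\frac{W_x}{W}+\frac{Y_x}{Y}\Big).
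\ee

We eliminate $N$ with \eqref{j} and return to the variable $z=\omega$. From now on a dot means $\partial_z$. In terms of
\[
Z=e^\sigma=WY,\qquad e^s=Y/W,\qquad G(z)=u^2\omega_x\neq0,
\]
equations \eqref{diff} and \eqref{ray} become
\begin{align}
\partial_z\big(GZ\dot s\big)&=j,\label{E1}\\
\partial_z\big(GZ\dot\sigma\big)&=j+\Delta\,Z^3e^s/j,\label{E2}\\
\ddot\sigma&=\tfrac32\dot\sigma^2+\dot\sigma\dot s-\tfrac12\dot s^2 .\label{E3}
\end{align}
Appendix \ref{app} shows that this system has no solution with a regular axis. This contradiction completes the proof.

\subsubsection*{Physical consequences}

On the axis of Kerr--(A)dS, with mass parameter $M$ and spin parameter $a_\star$, the frame dragging is
\be
\omega={\rm const}+\frac{2Ma_\star r}{(r^2+a_\star^2)^2}.
\ee
Result 4 therefore applies whenever $Ma_\star\neq0$. Far from an isolated stationary axisymmetric body one has $\omega\simeq2J/r^3$, so it also applies outside any such body with $J\neq0$, whatever its other multipoles. The proof is local and uses no boundary condition at a horizon or at infinity. In this theory, a rotating black hole or star with stationary axisymmetric vector hair must deviate from GR.

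The obstruction is specific to the quartic Lagrangian. For comparison, take instead the cubic Lagrangian of \cite{CT}, $L_{(3)}=m^2\sqrt{-g}\,\ln X\,\nabla_\mu A^\mu$, on its own. Its variation is
\be
\delta L_{(3)}=m^2\left[\sqrt{-g}\,(\nabla_\mu A^\mu)\,\frac{\delta X}{X}+\ln X\;\partial_\mu\,\delta\big(\sqrt{-g}A^\mu\big)\right].
\ee
This is a total derivative if $X$ is constant and $\nabla_\mu A^\mu=0$. Such fields exist locally on every space-time. Indeed, for $A^\mu\propto\cosh\eta\,e_0^\mu+\sinh\eta\,e_1^\mu$, with $(e_0,e_1)$ any orthonormal pair, the divergence condition is a first-order quasi-linear equation for $\eta$, solvable by characteristics.

\section{Discussion}\label{sec-disc}

We have characterised and constructed all stealth configurations of the action \eqref{S}, for arbitrary matter. They are built from a family of static vacuum solutions, a solution of one linear equation, and a free lapse. This explains the theorem of \cite{CT}. The radial metric function found there is that of a Kottler slice, the profile $A_0$ is its static potential, and the freedom in the lapse and radial shift accommodates any spherical matter. The same mechanism works during collapse and in some space-times with no isometries, while it fails for rotating vacuum solutions.

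Three questions are not settled here. Result 4 assumes that the direction of the vector shares the symmetries of the metric, so we have not excluded stealth fields on Kerr that break them. We have not studied the stability of the configurations, or the number of modes that propagate around them. Finally, our results concern the theory without a Maxwell term. The most direct next step is to construct the rotating black holes of \eqref{S}, since Result 4 shows that their vector hair must affect the geometry.

\appendix
\section{Expansion around the axis}\label{app}

Regularity of the axis and equation \eqref{j} imply
\be
Z=y\,Z_0(z)\big[1+\sigma_1(z)y^2+\dots\big],\qquad
e^s=y\big[1+s_1(z)y^2+\dots\big],\qquad
j=j_0\,y^3\big[1+j_1y^2+\dots\big],
\ee
with $Z_0>0$ and constants $j_0\neq0$, $j_1$. Let $\sigma_0=\ln Z_0$ and $H=GZ_0\neq0$. The first two orders of \eqref{E1}--\eqref{E3} are
\begin{gather}
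\ddot\sigma_0=\tfrac32\dot\sigma_0^2,\qquad \partial_z(H\dot\sigma_0)=\Delta Z_0^3/j_0,\label{o0}\\
H\dot s_1=j_0z+c_1,\qquad \ddot\sigma_1=\dot\sigma_0\,(3\dot\sigma_1+\dot s_1),\label{o1}\\
\partial_z(H\dot\sigma_1)+H\dot\sigma_0\dot\sigma_1=j_0+\frac{\Delta Z_0^3}{j_0}\,(2\sigma_1+s_1-j_1),\label{o2}
\end{gather}
where $c_1$ is a constant and we used \eqref{o0} to simplify \eqref{o2}. The system is invariant under shifts of $z$. The first equation in \eqref{o0} leaves two cases.

\subsubsection*{First case: $\dot\sigma_0\neq0$}

After a shift of $z$ we have $\dot\sigma_0=-2/(3z)$, so $Z_0^3\propto z^{-2}$. The second equation in \eqref{o0} gives
\be
H=H_0+H_1z,\qquad \frac{\Delta Z_0^3}{j_0}=\frac{2H_0}{3z^2},
\ee
with constants $H_0$ and $H_1$. Define $T=z^2\dot\sigma_1$. The second equation in \eqref{o1} is $\dot T=-\frac23z\dot s_1$. Eliminating $\ddot\sigma_1$ and $H\dot s_1$ from \eqref{o2} by means of \eqref{o1}, we find
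\be
\Big(5H_1+\frac{8H_0}{z}\Big)T+5j_0z^2+2c_1z+2H_0\,(2\sigma_1+s_1-j_1)=0 .
\ee
Differentiating, and using \eqref{o1} again, gives
\be
3H_0T=5j_0z^3-c_1z^2 .
\ee
A second differentiation gives $2H_0\dot s_1=2c_1-15j_0z$. We multiply this by $H$ and obtain the polynomial identity
\be
2H_0\,(j_0z+c_1)=(H_0+H_1z)(2c_1-15j_0z).
\ee
The $z^2$ term requires $H_1=0$. The linear term then requires $17H_0j_0=0$, so $H_0=0$. This contradicts $H\neq0$.

\subsubsection*{Second case: $\dot\sigma_0=0$}

Now \eqref{o0} gives $\Delta=0$, and \eqref{o1} shows that $\dot\sigma_1$ is constant. By \eqref{o2}, $\dot H$ is a non-zero constant. After a shift of $z$ we can write $G=g_1z$, with $g_1\neq0$. Since $\Delta=0$, equations \eqref{E1} and \eqref{E2} integrate exactly at each $y>0$:
\be
G\dot Z=P\equiv jz+P_0(y),\qquad GZ\dot s=\Sigma\equiv jz+\Sigma_0(y),\qquad
Z=\frac{jz+P_0\ln|z|}{g_1}+Z_*(y).
\ee
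Multiplying \eqref{E3} by $G^2Z^2$, and using $G^2\ddot Z=-g_1P_0$, we obtain
\be
-g_1P_0\,Z=\tfrac52P^2+P\Sigma-\tfrac12\Sigma^2 .
\ee
The left-hand side is a linear combination of $1$, $z$ and $\ln|z|$. The right-hand side is a polynomial with leading term $3j^2z^2$. Hence $j=0$, which contradicts $j_0\neq0$.

\begin{thebibliography}{99}
\small
\bibitem{VG} B.~M.~Gripaios, hep-th/0408127; G.~Tasinato, arXiv:1402.6450; L.~Heisenberg, arXiv:1402.7026.
\bibitem{Bek} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 5} (1972) 1239.
\bibitem{BH} J.~Chagoya, G.~Niz and G.~Tasinato, arXiv:1602.08697; M.~Minamitsuji, arXiv:1607.06278; L.~Heisenberg, R.~Kase, M.~Minamitsuji and S.~Tsujikawa, arXiv:1706.05115.
\bibitem{CT} J.~Chagoya and G.~Tasinato, {\it Stealth configurations in vector-tensor theories of gravity}, arXiv:1707.07951.
\bibitem{CT2} J.~Chagoya and G.~Tasinato, {\it A new scalar-tensor realization of Ho\v rava-Lifshitz gravity}, arXiv:1805.12010.
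\bibitem{Kerr} A.~Cisterna, M.~Hassaine, J.~Oliva and M.~Rinaldi, arXiv:1609.03430; R.~Xu, Z.-F.~Mai and D.~Liang, arXiv:2601.18809; P.~G.~S.~Fernandes, arXiv:2601.21163.
\bibitem{KMM} D.~Kubiz\v n\'ak, R.~B.~Mann and M.~Mili\v cka, arXiv:2605.23077 and arXiv:2606.07212.
\bibitem{TM} K.~Takahashi and H.~Motohashi, arXiv:2004.03883.
\bibitem{Gal} E.~Bergshoeff, J.~Gomis, B.~Rollier, J.~Rosseel and T.~ter Veldhuis, {\it Carroll versus Galilei gravity}, arXiv:1701.06156.
\bibitem{VdB} D.~Van den Bleeken, arXiv:1703.03459.
\bibitem{FM} A.~E.~Fischer and J.~E.~Marsden, Duke Math.\ J.\ {\bf 42} (1975) 519; J.~Corvino, Commun.\ Math.\ Phys.\ {\bf 214} (2000) 137.
\bibitem{slices} A.~Garat and R.~H.~Price, gr-qc/0002013; J.~A.~Valiente Kroon, gr-qc/0402033; A.~De Felice, F.~Larrouturou, S.~Mukohyama and M.~Oliosi, arXiv:1908.03456.
\bibitem{HK} C.~Hellaby and A.~Krasi\'nski, arXiv:0710.2171, Section II\,D.
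\bibitem{BST} W.~B.~Bonnor, A.~H.~Sulaiman and N.~Tomimura, Gen.\ Rel.\ Grav.\ {\bf 8} (1977) 549.
\bibitem{flat} J.~Guven and N.~\'O Murchadha, Phys.\ Rev.\ D {\bf 60} (1999) 104015; V.~Husain, A.~Qadir and A.~A.~Siddiqui, gr-qc/0110068.
\bibitem{Carter} A.~Papapetrou, Ann.\ Inst.\ H.\ Poincar\'e A {\bf 4} (1966) 83; B.~Carter, J.\ Math.\ Phys.\ {\bf 10} (1969) 70.
\end{thebibliography}

\end{document}
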